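\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\toba}{\mathcal B}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}
\title[Noetherian Hopf algebras of diagonal type]{On Noetherian pointed Hopf algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was shown in \texttt{arXiv:2608.15856} that a pointed affine Hopf algebra of finite Gelfand-Kirillov dimension is Noetherian if its diagram is affine and its infinitesimal braiding is of diagonal type, apart from some excluded Dynkin diagrams. We give a short proof that excludes no diagram. It uses neither eminent pre-Nichols algebras nor the classification of finite root systems in higher rank. On the way we deduce the theorem of Angiono and Garc\'ia Iglesias on Nichols algebras of finite growth from its rank two case, without case analysis or computer.
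\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\ku$ of characteristic zero. Affine means finitely generated as an algebra, and Noetherian means Noetherian on both sides. The letter $H$ is reserved for a pointed Hopf algebra, and $\Gamma$ for its group of group-likes. The coradical filtration gives $\gr H\simeq R\#\ku\Gamma$, where $R=\bigoplus_{n\ge0}R^n$ is the diagram of $H$ and $V=R^1$ is its infinitesimal braiding. Our starting point is a question of Brown and Gilmartin.

\begin{question}\label{q:BG}\cite{BG}
Does finite Gelfand-Kirillov dimension force an affine Hopf algebra to be Noetherian?
\end{question}

We prove the following partial answer.

\begin{theorem}\label{thm:main}
Let $H$ be a pointed affine Hopf algebra with $\GK H<\infty$. If $R$ is affine and $V$ is of diagonal type, then $H$ is Noetherian.
\end{theorem}

Andruskiewitsch, Heckenberger and Vendramin obtained this in \cite[Theorem 38]{AHV} under one more hypothesis: no component of the Dynkin diagram of $V$ is a point with label $\pm1$, or of Cartan type $A_\theta$ or $D_\theta$ with label $-1$. Their proof inspects the eminent pre-Nichols algebras, which were determined diagram by diagram in a series of papers including \cite{ASa,ACS1,ACS2,Ca}. It also rests on Heckenberger's list \cite{H-list} and on the partly computer-assisted theorem of \cite{AG}, that a Nichols algebra of diagonal type and finite growth has finitely many roots. We quote the last statement only in rank two, where it was proved by hand in \cite{AAH}.

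\medbreak
Theorem \ref{thm:main} follows quickly from the next result, whose terms are explained in \S\ref{subsec:setting}.

\begin{theorem}\label{thm:braided}
An affine connected Hopf algebra of diagonal type with finite Gelfand-Kirillov dimension is Noetherian.
\end{theorem}

The idea is as follows. A counterexample can be degenerated again and again, gaining one primitive generator $z_n$ each time and keeping its Hilbert series. Almost all the $z_n$ turn out to be isolated vertices with label $-1$. As in a Lie superalgebra, a product of two such odd generators is even, so a new odd generator can only come from an old one by adding a bounded degree. Thus the degree of $z_n$ is $O(n)$, and an exterior algebra on such generators grows faster than any polynomial.

Degenerating to a Nichols algebra with more generators is the idea behind the core in \cite{AHV}. Adjoining one primitive element and examining the enlarged diagram is a device from \cite{AS}, applied to finite growth in \cite{ASa}. Counting square-free monomials goes back to Rosso \cite[Lemma 19]{Ro}; see also \cite[\S2]{AAH}. The adapted bases in Section \ref{sec:nichols} are the chambers of a restricted arrangement, as in \cite{CL}. To our knowledge, the termination argument above and the reduction to rank two are new.

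\medbreak
Section \ref{sec:prelim} states the results on Nichols algebras that we quote. Section \ref{sec:nichols} proves the finiteness of the root system in all ranks and excludes one subdiagram. A reader who grants \cite{AG} and \cite{H-list}, as \cite{AHV} does, can skip both of these proofs. Theorem \ref{thm:braided} is proved in Section \ref{sec:connected}, and Theorem \ref{thm:main} in Section \ref{sec:pointed}.

\subsection*{Conventions}
We write $\toba(W)$ for the Nichols algebra of $W$, and $(n)_q=1+q+\dots+q^{n-1}$. Our general reference is \cite{HS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hopf algebras of diagonal type}\label{subsec:setting}
Fix an abelian group $\Lambda$, a bicharacter $\chi\colon\Lambda\times\Lambda\to\ku^\times$ and a homomorphism $|\cdot|\colon\Lambda\to\Z$. Let $\Cc$ be the category of $\Lambda$-graded vector spaces with braiding $x\otimes y\mapsto\chi(x,y)\,y\otimes x$. Here and below a homogeneous element stands for its degree. Put $q_\alpha=\chi(\alpha,\alpha)$ and $\tchi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$. Then
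\begin{equation}\label{eq:quadratic}
q_{\alpha+\beta}=q_\alpha q_\beta\,\tchi(\alpha,\beta),\qquad \tchi(\alpha,\alpha)=q_\alpha^2.
\end{equation}

A \emph{connected Hopf algebra of diagonal type} is a Hopf algebra $A$ in such a category whose augmentation ideal $A^+$ lies in degrees with $|\alpha|>0$. Let $A_{\le m}$ be the sum of the components with $|\alpha|\le m$. If $A$ is affine, then $\GK A<\infty$ exactly when there are $c,d$ with
\begin{equation}\label{eq:growth}
\dim A_{\le m}\le c\,m^d\qquad\text{for all }m\ge1,
\end{equation}
and \eqref{eq:growth} implies $\GK A\le d$; see \cite[Lemma 6.1]{KL}.

Let $W\in\Cc$ have a homogeneous basis $x_1,\dots,x_\theta$ with all $|x_i|>0$. Its Dynkin diagram has vertices $x_i$ with labels $q_{x_i}$. Distinct vertices $x_i,x_j$ are joined by an edge with label $\tchi(x_i,x_j)$ unless this scalar is $1$. A \emph{pre-Nichols algebra} of $W$ is a quotient Hopf algebra of $T(W)$ in $\Cc$ by an ideal contained in $\bigoplus_{n\ge2}W^{\otimes n}$. It maps onto $\toba(W)$ by a Hopf algebra map that is the identity on $W$.

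\begin{prop}\label{prop:grana}\cite[Theorem 2.2]{Gr}, \cite{HS}
If no edge joins $U$ to $U'$, then the algebra $\toba(U\oplus U')$ is the braided tensor product of $\toba(U)$ and $\toba(U')$.
\end{prop}

\subsection{Roots}
In this subsection and in Section \ref{sec:nichols} we grade $W$ by $\Lambda=\Z^\theta$, so that the degrees of the $x_i$ form the standard basis $\alpha_1,\dots,\alpha_\theta$, and $|\alpha_i|=1$. This does not change the algebra $\toba(W)$.

Let $N(\beta)$ be the order of $q_\beta$ if $q_\beta\neq1$ is a root of unity, and $N(\beta)=\infty$ otherwise. By \cite{Kh}, $\toba(W)$ has a basis of ordered monomials in a family of homogeneous PBW generators, where a generator of degree $\beta$ takes all exponents below $N(\beta)$. Their degrees form the set $\Phi_+$ of positive roots, and $\Phi=\Phi_+\cup-\Phi_+$.

The set $\Phi$ depends only on the Dynkin diagram. The roots of a subdiagram are the roots supported on it. For $i\ne j$, the sum $\alpha_i+\alpha_j$ is a root if and only if $x_i$ and $x_j$ are joined. See \cite[\S2.3]{AAH} and \cite[\S2.2]{AG} for summaries.

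The \emph{reflection at $e_i$} of an ordered basis $E=(e_1,\dots,e_\theta)$ of $\Z^\theta$ replaces $e_i$ by $-e_i$, and $e_j$ by $e_j+m_{ij}e_i$ for $j\neq i$, where
\[
m_{ij}=\min\bigl\{m\ge0:\ (m+1)_{q_{e_i}}\bigl(1-q_{e_i}^m\,\tchi(e_i,e_j)\bigr)=0\bigr\}.
\]
It is defined if these minima exist. A \emph{base} is a basis obtained from $(\alpha_1,\dots,\alpha_\theta)$ by successive reflections. Its diagram is that of the braiding matrix $(\chi(e_i,e_j))$, with numbered vertices.

\begin{prop}\label{prop:reflections}\cite[Proposition 1]{H-inv}, \cite[Theorem 2.4, Remark 2.5]{AAH}
Suppose that $\GK\toba(W)<\infty$ and let $E$ be a base. Then all reflections of $E$ are defined. The Nichols algebra with braiding matrix $(\chi(e_i,e_j))$ has finite $\GK$, and its set of roots is $\Phi$, written in the basis $E$.
\end{prop}

So every root is \emph{$E$-positive} or \emph{$E$-negative}, according to the sign of its coordinates in $E$. The reflection at $e_i$ changes this sign for $\pm e_i$ and for no other root.

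\begin{theorem}\label{thm:rank2}\cite[Theorem 1.2(b)]{AAH}
If $\theta=2$ and $\GK\toba(W)<\infty$, then $\Phi$ is finite.
\end{theorem}

\begin{theorem}\label{thm:cartan}\cite[Theorem 1]{H-inv}
If $W$ is of Cartan type and $\Phi$ is finite, then the Cartan matrix is of finite type. In particular the diagram contains no triangle.
\end{theorem}

The next fact is also well known.

\begin{prop}\label{prop:noeth}
If $\Phi$ is finite, then $\toba(W)$ is Noetherian and has a finite set of defining relations.
\end{prop}

\begin{proof}
By \cite[Theorems 4.5 and 4.8]{HY}, $\toba(W)$ has generators $y_1,\dots,y_n$ such that, for $i<j$, the element $y_iy_j-\chi(y_i,y_j)y_jy_i$ lies in the subalgebra generated by $y_{i+1},\dots,y_{j-1}$. Hence the subalgebra $B$ generated by $y_1,\dots,y_{j-1}$ satisfies $B+By_j=B+y_jB$. Hilbert's basis theorem, in the form \cite[Theorem 1.2.10]{MR}, and induction on $j$ show that $\toba(W)$ is Noetherian. Therefore $\operatorname{Tor}_2^{\toba(W)}(\ku,\ku)$, whose dimension is the minimal number of defining relations, is finite-dimensional.
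\end{proof}

\section{Nichols algebras of finite growth}\label{sec:nichols}

In this section we assume $\GK\toba(W)\le d<\infty$. We fix a norm on $\R^\theta$.

\begin{lemma}\label{lem:count}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The number of roots of norm at most $n$ is $O(\log n)$.
\item At most $d$ positive roots $\beta$ have $N(\beta)=\infty$.
\item Suppose that $\chi$ takes values in a finitely generated group $G\le\ku^\times$. Then the number of labels occurring in the diagrams of all bases is bounded in terms of $G$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k$ positive roots have $|\beta|\le n$, the corresponding square-free PBW monomials are $2^k$ independent elements of $\toba(W)_{\le kn}$. So $2^k$ is bounded by a polynomial in $kn$, whence $k=O(\log n)$.

(b) The PBW monomials in $k$ generators with $N(\beta)=\infty$ give $\GK\toba(W)\ge k$.

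(c) The torsion subgroup of $G$ is finite, say of order $t$. By (b), the set $S=\{q_\beta:\beta\in\Phi\}$ has at most $t+d$ elements. Vertex labels lie in $S$. If $e,f$ are joined in a base, then $e+f$ is a root, so \eqref{eq:quadratic} puts the label of this edge in $SS^{-1}S^{-1}$.
\end{proof}

We now give the new proof of the theorem of Angiono and Garc\'ia Iglesias.

\begin{theorem}\label{thm:finite}\cite{AG}
The set $\Phi$ is finite.
\end{theorem}

\begin{proof}
We use induction on $\theta$. By Theorem \ref{thm:rank2} we may take $\theta\ge3$. Suppose that $\Phi$ is infinite. Let $\Aut\Phi$ be the stabilizer of $\Phi$ in $GL_\theta(\Z)$. It has no unipotent element $w\neq1$: otherwise some $n\mapsto w^n\alpha_i$ would be a non-constant polynomial map into $\Phi$, against Lemma \ref{lem:count}(a).

Let $E$ be a base and $J\subsetneq E$. By Proposition \ref{prop:reflections} and induction, the span of $J$ contains finitely many roots. Reflect repeatedly at positions belonging to $J$, each time at a vector that is still $E$-positive. This stops at a base $E^J$ for which exactly the roots in the span of $J$ have changed sign. In particular $E^J$ contains $-J$.

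Fix $j\neq k$, and let $P=P_{jk}\subset\R^\theta$ be the span of the $\alpha_i$ with $i\ne j,k$.

\medbreak\noindent
\emph{Step 1. Infinitely many elements of $\Aut\Phi$ fix $P$ pointwise.}

Call a base \emph{adapted} if $\theta-2$ of its vectors lie in $P$; the standard base is adapted. Let $E$ be adapted, with vectors $a,b$ outside $P$. Let $n(E)$ be the number of $E$-negative roots in $\Phi_+\setminus P$. It is finite, since $E$ is reached by finitely many reflections.

The sign of a root outside $P$ can be read modulo $P$. So if $a$ and $b$ were both in $-\Phi_+$, all of the infinite set $\Phi_+\setminus P$ would be $E$-negative. We may therefore assume $a\in\Phi_+$. Take $J=E\setminus\{b\}$; then $E^J$ is adapted. The $E$-positive roots outside $P$ that change sign are congruent modulo $P$ to positive multiples of $a$, so they lie in $\Phi_+$. Hence $n(E^J)>n(E)$, and there are infinitely many adapted bases.

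By Lemma \ref{lem:count}(c) and the finiteness of $\Phi\cap P$, infinitely many of them have the same diagram and the same vectors in $P$, in the same positions. The linear map taking one such base to another fixes $P$ pointwise. It preserves $\Phi$ by Proposition \ref{prop:reflections}, because the diagram determines the roots.

\medbreak\noindent
\emph{Step 2. The roots accumulate in exactly two directions.}

By Step 1 there is $w=w_{jk}\ne1$ in $\Aut\Phi$ that fixes $P$ pointwise and is congruent to $1$ modulo $5$. On $\Z^\theta/(P\cap\Z^\theta)\simeq\Z^2$ it has determinant $1$ and trace congruent to $2$ modulo $5$. The trace is not $2$, since $w$ is not unipotent, so its absolute value is at least $3$. Thus
\[
\R^\theta=P\oplus L_+\oplus L_-,
\]
where $L_\pm$ are eigenlines of $w$ with irrational eigenvalues $\lambda^{\pm1}$, $|\lambda|>1$.

By irrationality, a root outside $P$ has non-zero components in both $L_+$ and $L_-$. Its $w$-orbit is then infinite and has at least $\log_{|\lambda|}n-O(1)$ elements of norm at most $n$. By Lemma \ref{lem:count}(a), $\Phi$ is a finite union of $w$-orbits. So $L_+$ and $L_-$ are precisely the limits of sequences of lines $\R\beta$ with $\beta\in\Phi$ and $\|\beta\|\to\infty$. In particular, the set $\{L_+,L_-\}$ does not depend on $j,k$.

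\medbreak\noindent
\emph{Step 3. The contradiction.}

Put $\Pi=L_+\oplus L_-$. Both $w_{12}$ and $w_{13}$ preserve each line $L_\pm$ and act trivially on $\R^\theta/\Pi$. Their commutator is trivial on $\Pi$ and on $\R^\theta/\Pi$, so it is unipotent and equals $1$. Hence $w_{13}$ preserves $\ker(w_{12}-1)=P_{12}$. As $P_{12}$ is a complement of $\Pi$, it is fixed pointwise by $w_{13}$. But $\alpha_3$ lies in $P_{12}$ and not in $P_{13}=\ker(w_{13}-1)$.
\end{proof}

The next lemma will take the place of the classification tables. Its proof imitates the affine diagram $D_4^{(1)}$.

\begin{lemma}\label{lem:star}
The diagram of $W$ does not have five distinct vertices $e,f_1,\dots,f_4$ such that, for some scalars $q$ and $r$,
\begin{equation}\label{eq:star}
q_{f_i}=q,\qquad\tchi(f_i,f_j)=q^2,\qquad\tchi(e,f_i)=r\ne1\qquad\text{for all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose it does. We may assume that there are no other vertices. Call a base $(e,f_1,\dots,f_4)$ a \emph{star} if $|f_1|=\dots=|f_4|$ and \eqref{eq:star} holds for some $q,r$. The standard base is a star.

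Every star has $q=-1$. Indeed, the reflection at $f_1$ is defined. This excludes $q=1$, because $r\neq1$. If $q^2\ne1$, it forces $q$ to be a root of unity. Then $f_1,f_2,f_3$ form a triangle of Cartan type, against Theorems \ref{thm:cartan} and \ref{thm:finite}.

So the $f_i$ are not joined to each other. Reflecting at all four of them, or else at $e$, gives the bases
\[
\Bigl(e+\sum\nolimits_if_i,\,-f_1,\dots,-f_4\Bigr),\qquad(-e,\,f_1+me,\dots,f_4+me)\quad(m\ge1).
\]
Both are stars. The first two conditions in \eqref{eq:star}, and the independence of $r$ from $i$, follow from \eqref{eq:quadratic}. In the first base the new $r$ is $r^{-1}\neq1$. In the second, $-e$ and $f_1+me$ are joined, by Proposition \ref{prop:grana}, since the root $f_1$ is a combination of them with positive coefficients.

Consider $h=|e|+2|f_1|$, initially equal to $3$. The first move preserves $h$, and the second adds $2(m-1)|e|$ to it. While $h>0$, either $|f_1|>0$ and we make the first move, or $|e|>0$ and we make the second. Either way $h$ stays positive, and we reflect only at roots in $\Phi_+$. So the number of roots in $\Phi_+$ that are negative for the current base increases forever, contradicting Theorem \ref{thm:finite}.
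\end{proof}

\section{Connected Hopf algebras of diagonal type}\label{sec:connected}

We return to the setting of \S\ref{subsec:setting}. We need two standard degenerations.

\begin{lemma}\label{lem:degenerate}
Let $A$ be an affine connected Hopf algebra in $\Cc$. Suppose that either
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $W=A^+/(A^+)^2$, or
\item $W\subset A$ is a finite-dimensional subobject of primitive elements that generates $A$.
\end{enumerate}
Then there is a pre-Nichols algebra $A'$ of $W$, isomorphic to $A$ as a $\Lambda$-graded vector space, such that $A$ is Noetherian if $A'$ is.
\end{lemma}

\begin{proof}
Filter $A$ by the powers of $A^+$ in case (a), and by the spaces $\ku+W+\dots+W^n$ in case (b). Both filtrations consist of subobjects, are compatible with product and coproduct, and are finite on each of the finite-dimensional spaces $A_{\le m}$. The associated graded Hopf algebra $A'$ is generated by its first component $W$, so it is a pre-Nichols algebra of $W$.

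A one-sided ideal $I$ of $A$, homogeneous for $|\cdot|$, gives a one-sided ideal $\gr I$ of $A'$ with the same dimension in each degree. So strict inclusions are preserved. If $A'$ is Noetherian, then $A$ has the ascending chain condition on homogeneous one-sided ideals, and hence on all of them by passing to leading terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braided}]
Suppose that $A$ is affine, satisfies \eqref{eq:growth} and is not Noetherian. By Lemma \ref{lem:degenerate}(a) we may replace it by a pre-Nichols algebra $A_0$ of a finite-dimensional $W_0$. Let $x_1,\dots,x_\theta$ be a homogeneous basis of $W_0$. We may assume that the degrees of the $x_i$ generate $\Lambda$.

\medbreak\noindent
\emph{Step 1. Adjoining generators.}

We construct non-Noetherian pre-Nichols algebras $A_n$ of objects $W_n=W_0\oplus\ku z_1\oplus\dots\oplus\ku z_n$, all isomorphic to $A$ as graded vector spaces. Given $A_n$, let $I_n$ be the kernel of $\pi\colon A_n\twoheadrightarrow\toba(W_n)$. We have
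\begin{equation}\label{eq:uniform}
\dim\toba(W_n)_{\le m}\le c\,m^d,
\end{equation}
so $\GK\toba(W_n)\le d$. By Theorem \ref{thm:finite} and Proposition \ref{prop:noeth}, $\toba(W_n)$ is Noetherian. Hence $I_n\ne0$.

Choose a homogeneous $0\neq z\in I_n$ with $|z|$ minimal. The element $\Delta(z)-z\otimes1-1\otimes z$ is killed by $\pi\otimes\pi$, and its tensor factors lie in degrees below $|z|$, where $\pi$ is injective. So $z$ is primitive. Also $z\notin W_n$. Put $z_{n+1}=z$, and let $A_{n+1}$ be given by Lemma \ref{lem:degenerate}(b), applied to $W_{n+1}=W_n\oplus\ku z\subset A_n$.

\medbreak\noindent
\emph{Step 2. There is $s$ such that, for all $n>s$,}
\begin{equation}\label{eq:odd}
\tchi(z_n,\alpha)=1\ \text{ for all }\alpha\in\Lambda,\qquad q_{z_n}=-1.
\end{equation}

The diagrams of the $W_n$ are nested, and $\chi$ takes values in a finitely generated group. By Lemma \ref{lem:count}(c), only finitely many labels occur in them. So the tuple
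\[
\bigl(q_{z_n},\ \tchi(z_n,x_1),\ \dots,\ \tchi(z_n,x_\theta)\bigr)
\]
takes finitely many values. If $z,z'$ have the same tuple, then $\tchi(z,\cdot)=\tchi(z',\cdot)$ on $\Lambda$, and in particular $\tchi(z,z')=q_z^2$. By Lemma \ref{lem:star} with $e=x_i$, a tuple with some $\tchi(z_n,x_i)\ne1$ occurs at most three times.

Thus $\tchi(z_n,\cdot)$ is trivial for large $n$, and then $q_{z_n}=\pm1$ by \eqref{eq:quadratic}. The label $1$ occurs at most $d$ times, by Lemma \ref{lem:count}(b). This proves \eqref{eq:odd}.

\medbreak\noindent
\emph{Step 3. The degrees $|z_n|$ grow at most linearly.}

Let $n\ge s$. By \eqref{eq:odd} and Proposition \ref{prop:grana}, $\toba(W_n)$ is the braided tensor product of $\toba(W_s)$ and the algebras $\ku[z_i]/(z_i^2)$, $s<i\le n$. It is therefore defined by the following homogeneous relations, where $s<i,j\le n$:
\begin{enumerate}[leftmargin=6ex,label=\rm{(\roman*)}]
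\item a fixed finite set of defining relations of $\toba(W_s)$, from Proposition \ref{prop:noeth};
\item $z_iy-\chi(z_i,y)\,yz_i$, for $y$ in a homogeneous basis of $W_s$;
\item $z_i^2$, and $z_iz_j-\chi(z_i,z_j)\,z_jz_i$ for $i\neq j$.
\end{enumerate}
Their images in $A_n$ generate the ideal $I_n$. Since $z_{n+1}$ lies in the lowest degree of $I_n$, it is a linear combination of these images. So it has the same $\Lambda$-degree as one of the relations. That relation is not of type (iii): the degree $\gamma$ of such a relation has $q_\gamma=1$, by \eqref{eq:quadratic} and \eqref{eq:odd}, whereas $q_{z_{n+1}}=-1$.

Let $D$ bound $|\cdot|$ on the basis of $W_s$ and on the relations (i). We conclude that
\[
|z_{n+1}|\le D+\max\{0,|z_{s+1}|,\dots,|z_n|\},
\]
and so $|z_{s+k}|\le kD$ for all $k\geq1$.

\medbreak
The $2^k$ ordered square-free monomials in $z_{s+1},\dots,z_{s+k}$ are linearly independent in $\toba(W_{s+k})$ and have degree at most $Dk^2$. Now \eqref{eq:uniform} gives $2^k\le c\,(Dk^2)^d$ for all $k$, which is absurd.
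\end{proof}

\section{Pointed Hopf algebras}\label{sec:pointed}

The group $\Gamma$ need not be abelian, so we first check that the diagram fits the setting of \S\ref{subsec:setting}.

\begin{lemma}\label{lem:realize}
Let $R\in\yd{\ku\Gamma}$ be a coradically graded Hopf algebra with $R^0=\ku$, and suppose that $V=R^1$ is of diagonal type. Then $R$ is a connected Hopf algebra of diagonal type.
\end{lemma}

\begin{proof}
Let $(v_i)$ be a basis of $V$ with $c(v_i\otimes v_j)=q_{ij}v_j\otimes v_i$, and write $v_i=\sum_gv_{i,g}$ with $v_{i,g}\in V_g$. Then
\[
\sum\nolimits_g g\cdot v_j\otimes v_{i,g}=q_{ij}\sum\nolimits_g v_j\otimes v_{i,g},
\]
so $g\cdot v_j=q_{ij}v_j$ whenever $v_{i,g}\neq0$. Hence the subgroup $\Gamma_0$ generated by the support of $V$ acts on $V$ through a group $G$ of diagonal matrices.

As $R$ is coradically graded, iterated comultiplication embeds $R^n$ in $V^{\otimes n}$ as a Yetter-Drinfeld module. So $R$ is graded by $\Gamma_0$, and $\Gamma_0$ acts on it diagonalizably through $G$. Coarsen the grading along $\Gamma_0\to G$. Its components become $G$-stable, since $G$ is abelian, and we split them into weight spaces. This grades $R$ by $\Lambda=\Z\times G\times\operatorname{Hom}(G,\ku^\times)$, compatibly with product and coproduct. The braiding is given by $\chi\bigl((n,g,\xi),(n',g',\xi')\bigr)=\xi'(g)$, and we set $|(n,g,\xi)|=n$.
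\end{proof}

The passage from $R$ to $H$ is standard; it also appears in \cite[Lemma 21]{AHV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\GK R\le\GK\gr H\le\GK H<\infty$ by \cite[Lemma 6.5]{KL}. So $R$ is Noetherian, by Lemma \ref{lem:realize} and Theorem \ref{thm:braided}.

The group-likes of a pointed affine Hopf algebra form a finitely generated group \cite[Corollary 3.5]{Zh}. Since $\ku\Gamma\subset H$, the group $\Gamma$ has polynomial growth. By Gromov's theorem \cite{Gro} it is nilpotent-by-finite, hence polycyclic-by-finite. A skew group ring of such a group over a Noetherian ring is Noetherian \cite[Theorem 1.5.12]{MR}. Thus $\gr H\simeq R\#\ku\Gamma$ is Noetherian, and so is $H$, by \cite[Theorem 1.6.9]{MR}.
\end{proof}

\subsection*{What is left open}
Lemma \ref{lem:realize} and Theorem \ref{thm:braided} settle one direction of \cite[Conjecture 5]{AHV} for all braidings of diagonal type: an affine post-Nichols algebra of finite Gelfand-Kirillov dimension is Noetherian. We do not address the converse. Nor do we remove the hypothesis that $R$ is affine, which would be needed to answer Question \ref{q:BG} in diagonal type.

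\end{document}
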